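\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Grid}{\mathrm{Grid}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\renewcommand{\Pr}{\mathbb{P}}

\title{Recurrence, transience and logical limit laws for grid classes of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we determine exactly which monotone grid classes of permutations satisfy a first-order limit law. For a connected row-column graph, the law holds if and only if the graph has at most one cycle, or has two independent cycles and no negative cycle. We give the corresponding criterion for all matrices.

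When the criterion holds, there is also a modular limit law for monadic second-order logic. When it fails, there are first-order sentences whose probabilities oscillate between values arbitrarily close to $0$ and $1$, contrary to a conjecture of Braunfeld and Kukla.

Our proofs show that the dividing line is P\'olya's: it separates recurrence from transience for a random walk on a lattice of cycles.
\end{abstract}

\section{Introduction}
The objective of this paper is to classify, within one of the basic families of permutation classes, those classes which obey a logical limit law. We first show that an arbitrary monotone grid class can be studied through its gridded permutations. Next, we prove that recurrence of a certain random walk forces the probability of every first-order sentence to converge. Finally, we show that in the transient case a first-order sentence can estimate the length of a random permutation.

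We begin with some background on limit laws and on grid classes.

\subsection{Logical limit laws}
We work in the Theory of Two Orders ($\mathrm{TOTO}$), where a permutation is a set of points ordered once by position and once by value \cite{ABF}. Given an infinite permutation class $\mathcal F$, let $\bs_n$ be a uniformly random member of $\mathcal F$ of length $n$. The class satisfies a \emph{first-order limit law} if $\Pr(\bs_n\models\Psi)$ converges for every first-order sentence $\Psi$.

The class of all permutations has no such law, by a theorem of Foy and Woods \cite{FW}. Braunfeld and Kukla \cite{BK} proved a law for layered permutations and conjectured that one holds in every proper class. The conjecture was confirmed for $\mathrm{Av}(231)$ by Albert, Bouvel, F\'eray and Noy \cite{ABFN}, and for $\mathrm{Av}(321)$ by \"Ozdemir \cite{Oz}.

Markstr\"om and R\"aty \cite{MR} recently confirmed it for all \emph{small} classes, those of growth rate below $\kappa\approx2.206$. They also obtained a modular law for monadic second-order logic, and the limiting probabilities were studied in \cite{FMRS}. Their proof encodes the class by a regular language, so it is confined to classes with rational generating functions.

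\subsection{Overview of grid classes}
Let $M$ be a matrix with entries in $\{-1,0,1\}$ and with no zero row or column. The \emph{(monotone) grid class} $\Grid(M)$ consists of the permutations whose plot can be cut into a grid of the shape of $M$ so that each cell is decreasing, empty or increasing, as prescribed by $M$. These classes and their relatives underlie the structure theory of permutation classes \cite{HV,Vat,AABRV}.

A \emph{line} of $M$ is a row or a column. The \emph{row-column graph} of $M$ has the lines as vertices and the non-zero cells as edges, and by a \emph{component} of $M$ we mean a component of this graph. A cycle is \emph{negative} if the product of its entries is $-1$. For a component $H$ we write $\lambda(H)$ for its spectral radius, and we call
\[\rk(H)=|E(H)|-|V(H)|+1\]
its \emph{rank}. A component is \emph{dominant} if its spectral radius is largest among the components of $M$. Bevan \cite{Bev} proved that the growth rate of $\Grid(M)$ is the square of this largest spectral radius.

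If the graph is a forest, the class is in bijection with a regular language \cite{AABRV}. A single cycle already produces infinite antichains \cite{MV}, and it can make the generating function irrational, as for the skew-merged permutations \cite{Atk}. Bevan, Brignall and Ru\v{s}kuc \cite{BBR} developed a structure theory for components of rank at most one. Much less is known in higher rank.

\subsection{Contributions of this paper}
\begin{definition}\label{def:rec}
The matrix $M$ is \emph{recurrent} if some dominant component has rank at most $2$, and no dominant component of rank $2$ contains a negative cycle.
\end{definition}

All logarithms are to base $2$, and $\log^*y$ is the number of times one must apply the logarithm to $y$ to reach a value at most $1$.

\begin{thm}\label{thm:main}
Let $\bs_n$ be a uniformly random permutation of length $n$ in $\Grid(M)$.
\begin{enumerate}
\item If $M$ is recurrent, then $\lim_{n\to\infty}\Pr(\bs_n\models\Psi)$ exists for every first-order sentence $\Psi$.
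\item If $M$ is recurrent, then for every monadic second-order sentence $\Psi$ there is an $\ell\geq1$ such that $\Pr(\bs_n\models\Psi)$ converges along each residue class modulo $\ell$.
\item If $M$ is not recurrent, then for every $\varepsilon>0$ there is a first-order sentence $\Psi$ such that, for all sufficiently large $n$,
\begin{align*}
\Pr(\bs_n\models\Psi)&\geq1-\varepsilon &&\text{if }\log^*n\equiv30\pmod{100},\\
\Pr(\bs_n\models\Psi)&\leq\varepsilon &&\text{if }\log^*n\equiv80\pmod{100}.
\end{align*}
\end{enumerate}
\end{thm}

The oscillation in the third part survives both restriction to a residue class and Ces\`aro averaging. Hence, for grid classes, the first-order law and the modular monadic second-order law are equivalent.

For example, both laws hold for every $2\times2$ grid class, including the skew-merged permutations $\mathrm{Av}(2143,3412)$. Among the grid classes of
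\[
\begin{pmatrix}1&1&1\\1&1&1\end{pmatrix},\qquad
\begin{pmatrix}1&1&1\\1&1&-1\end{pmatrix},\qquad
\begin{pmatrix}1&1&1\\1&1&1\\1&1&1\end{pmatrix},
\]
the first satisfies both laws, while the other two are counterexamples to the conjecture of Braunfeld and Kukla. We can also locate the growth rate at which such counterexamples begin.

\begin{cor}\label{cor:threshold}
Every grid class of growth rate less than $9/2$ satisfies a first-order limit law. There are grid classes without such a law whose growth rates are arbitrarily close to $9/2$.
\end{cor}

We stress that these results concern the grid classes themselves, and not their subclasses.

The idea of the proof is as follows. By following the points of a gridded permutation around a cycle of cells, we obtain a definable map from a line to itself. The displacements of these maps, one for each independent cycle, behave like the coordinates of a random walk. In dimension at most two the walk returns to the origin, and there the permutation splits into two parts. Its logical type is then decided near its ends, as for the random words of Lynch \cite{Lyn}. In dimension at least three some displacement is always large, and we use it to define computations of a Turing machine which estimate $\log^*n$. Obtaining non-convergence from $\log^*n$ goes back to \cite{CHS,SS}, and was used for Mallows permutations in \cite{MSV}. The main difficulty here is to certify that a computation is large without comparing it to distant ones.

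\section{Preliminaries}
The letters $c$ and $C$ denote positive constants which depend only on the matrix and may change between occurrences.

\subsection{Gridded permutations and their ends}
A \emph{gridded permutation} is a permutation together with a choice of cuts witnessing membership in $\Grid(M)$. We write $\Grid^\#_n(M)$ for the set of those of length $n$, and $\bs^\#_n$ for a uniformly random one. A component is also regarded as a matrix.

Listing the cells of the points in a line $v$ gives a word over the edges at $v$. In this way gridded permutations correspond bijectively to families of words, one for each line, in which each edge $e=uv$ occurs equally often in the words of $u$ and $v$.

An \emph{oriented line} is a pair $(v,\epsilon)$ with $\epsilon=\pm1$. It is read rightwards or upwards if $\epsilon=1$, and in the opposite direction otherwise. The \emph{doubled graph} has the oriented lines as vertices, and each cell $uv$ with entry $s$ gives the two edges joining $(u,\epsilon)$ to $(v,s\epsilon)$. Thus the points of a cell are met in the same order along adjacent oriented lines. The doubled graph has no negative cycles.

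The components of the doubled graph lying over a component $H$ are called the \emph{ends} of $H$. We call $H$ \emph{multiplicative} if it has no negative cycle. In this case $H$ has two ends, both isomorphic to $H$. Otherwise it has one end, of rank $2\rk(H)-1$. A positive eigenvector of $H$ lifts to each end, so the ends have spectral radius $\lambda(H)$. Note that a connected matrix is recurrent precisely when its ends have rank at most $2$.

A graph homomorphism is \emph{locally injective} if it is injective on every neighbourhood. It is a \emph{covering} if it maps every neighbourhood bijectively onto a neighbourhood. A covering of a connected graph is surjective, and its fibres have equal size.

\begin{lem}\label{lem:spectral}
If $f:G\to G'$ is a locally injective homomorphism of finite connected graphs, then $\lambda(G)\leq\lambda(G')$. If equality holds, then $f$ is a covering.
\end{lem}
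\begin{proof}
Let $x$ and $x'$ be positive eigenvectors of $G$ and $G'$, and let $A$ be the adjacency matrix of $G$. Then $A(x'\circ f)\leq\lambda(G')(x'\circ f)$, with equality in all coordinates only if $f$ is a covering. Take the inner product with $x$.
\end{proof}

\subsection{Types}\label{sec:types}
Sentences about gridded permutations may use a unary predicate for each cell. Fix one of the two logics and a quantifier depth. The \emph{type} $[\alpha]$ of a gridded permutation $\alpha$ records which sentences of this depth it satisfies. There are finitely many types. We use the following standard consequences of Ehrenfeucht--Fra\"iss\'e games; see \cite{Lib}.

First, the type of a gridded permutation is determined by the types of its restrictions to the components. Second, let $H$ be multiplicative, and orient its lines according to one of its ends. The \emph{sum} $\alpha\boxplus\beta$, introduced in \cite{BBR}, is obtained by concatenating the words of $\alpha$ and $\beta$ in every line. Its type is determined by $[\alpha]$ and $[\beta]$. In both cases the reason is that the relative position of two points from different parts depends only on their cells.

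The types for $H$ therefore form a finite monoid $S$. For first-order logic we have $a^j=a^{j+1}$ for all $a\in S$ and all large $j$, by the game on long linear orders. Every finite monoid has a minimal ideal, and if $\iota$ is an idempotent of this ideal, then $\iota S\iota$ is a group with identity $\iota$ \cite{Pin}. In the first-order case this group is trivial.

\subsection{Random walks and Brownian motion}
Besides standard Gaussian estimates, we need three classical results.

\begin{thm}[Chung and Fuchs \cite{CF}]\label{thm:CF}
A random walk on $\mathbb Z^r$, $r\leq2$, with independent identically distributed steps of mean zero and finite variance almost surely returns to the origin infinitely often.
\end{thm}

\begin{thm}[Dvoretzky and Erd\H{o}s \cite{DE}]\label{thm:DE}
Almost surely, a Brownian motion $X$ in dimension at least $3$ never returns to the origin, and $|X(y)|\geq\sqrt y/\log^2y$ for all large $y$.
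\end{thm}

\begin{thm}[Mason and van Zwet \cite{MZ}]\label{thm:MZ}
Take $m$ independent uniform points in $[0,1]$, and let $N(y)$ count those in $[0,y]$. They can be coupled with a Brownian bridge $b$ so that, for all $1\leq k\leq m$ and $x>0$,
\[\Pr\Bigl(\sup_{y\leq k/m}|N(y)-my-\sqrt m\,b(y)|>C\log k+x\Bigr)\leq Ce^{-cx},\]
and likewise for the supremum over $y\geq1-k/m$. The constants are absolute.
\end{thm}

\subsection{Counting gridded permutations}
The next lemma is a routine application of Laplace's method. For closely related computations see \cite{Bev,AB}.

\begin{lem}\label{lem:count}
If $H$ is connected, then $|\Grid^\#_n(H)|=(C+o(1))\lambda(H)^{2n}n^{-\rk(H)/2}$. The proportion of the points of $\bs^\#_n$ in each cell converges in probability to a positive constant.
\end{lem}
\begin{proof}
Write $\lambda=\lambda(H)$ and let $x$ be a positive eigenvector. For $e=uv$ put $p_u(e)=x_v/(\lambda x_u)$. Then $p_u$ is a probability distribution on the edges at $u$, and
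\begin{equation}\label{eq:p}
p_u(e)p_v(e)=\lambda^{-2}.
\end{equation}
Scale $x$ so that the numbers $a_e=x_ux_v$ sum to $1$. Fix cell sizes $(n_e)$ with sum $n$, and let $n_v=\sum_{e\ni v}n_e$. By \eqref{eq:p}, the number of gridded permutations with these cell sizes is
\[\lambda^{2n}\prod_v\Pr\bigl(\mathrm{Multinomial}(n_v,p_v)=(n_e)_{e\ni v}\bigr).\]
As $H$ is connected, the linear forms $n_e-p_v(e)n_v$ vanish simultaneously only on multiples of $(a_e)$. Put $z=(n_e-na_e)_e$. By Hoeffding's inequality, the products with $|z|\geq n^{0.6}$ have sum $O(\exp(-cn^{0.2}))$. By Stirling's formula, each of the others equals
\[(C+o(1))\,n^{-(2|E(H)|-|V(H)|)/2}\exp(-Q(z)/n),\]
where the quadratic form $Q$ is positive definite on vectors with sum zero. Summation over $z$ contributes a factor $(C+o(1))n^{(|E(H)|-1)/2}$, and both assertions follow.
\end{proof}

Now let $M$ have components $H_1,\dots,H_m$, and let $k_i$ be the number of points of $\bs^\#_n$ in $H_i$. Given these numbers, the restrictions to the components are independent and uniform. Call $H_i$ \emph{large} if it is dominant and has rank at most $2$.

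\begin{lem}\label{lem:sizes}
The following statements hold.
\begin{enumerate}
\item[(i)] We have $|\Grid^\#_{n-1}(M)|\geq c|\Grid^\#_n(M)|$, and with probability at least $c$ all non-dominant components are empty.
\item[(ii)] If $H_i$ is large, then $\Pr(k_i\geq\log n)\to1$. If $H_i$ is not dominant, then $\Pr(k_i\geq n/m)\to0$.
\item[(iii)] If $H_i$ is not large, then $\Pr(K\leq k_i<n/m)\to0$ as $K\to\infty$, uniformly in $n$.
\item[(iv)] Suppose that some component is large, and let $\ell\geq1$. Form the vector which lists $k_i\bmod\ell$ for the large components and $k_i$ for the others. It converges in distribution as $n\to\infty$ along any residue class modulo $\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\lambda$ be the largest spectral radius, and put
\[w_i(k)=\lambda^{-2k}|\Grid^\#_k(H_i)|,\qquad W_i(n)=\sum_{k\leq n}w_i(k),\qquad\rho_i(n)=\max_{n/m\leq k\leq n}\frac{w_i(k)}{W_i(n)}.\]
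The probability of $(k_1,\dots,k_m)$ is proportional to $\prod_iw_i(k_i)$. By Lemma~\ref{lem:count}, $W_i(n/m)=\Theta(W_i(n))$, and $W_i$ is unbounded exactly when $H_i$ is large. For a dominant component, $\rho_i(n)$ has order $1/n$, $1/(n\log n)$ or $n^{-\rk(H_i)/2}$, according as the rank is at most $1$, equal to $2$, or at least $3$. For the other components it is exponentially small.

The total weight has order $\max_i\rho_i(n)\prod_jW_j(n)$. For the upper bound, note that some $k_i$ is at least $n/m$. For the lower bound, choose $i$ attaining the maximum and let the other $k_j$ range over $[0,n/m]$. The lower bound remains valid if $k_j=0$ for all non-dominant $H_j$. This proves (i). The same argument gives, for $A\subseteq[0,n/m)$,
\[\Pr(k_i\in A)\leq\frac{C\sum_{k\in A}w_i(k)}{W_i(n)},\qquad\Pr(k_i\geq n/m)\leq\frac{C\rho_i(n)}{\max_j\rho_j(n)}.\]
These bounds imply (ii) and (iii), and they show that the vector in (iv) is tight.

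Take two values of this vector which are compatible with the residue of $n$. A fixed translation of $(k_1,\dots,k_m)$ carries one to the other. When the coordinates of all large components are at least $\log n$, this translation multiplies the weight by a factor converging to a positive constant. Hence all subsequential limit distributions have the same ratios between their probabilities, and so they coincide.
\end{proof}

\section{Passing from gridded permutations to permutations}
A typical permutation may have an unbounded number of griddings, as happens for two increasing cells placed along a diagonal. Our goal in this section is to show that a suitable choice of matrix prevents this.

\begin{prop}\label{prop:reduce}
For every $M$ there is a matrix $M'$ with $\Grid(M')=\Grid(M)$ such that
\begin{enumerate}
\item[(i)] $M'$ is recurrent if and only if $M$ is;
\item[(ii)] every component of $M'$ of rank $1$ is multiplicative; and
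\item[(iii)] $|\Grid_n(M')|\geq c|\Grid^\#_n(M')|$ for all $n$.
\end{enumerate}
\end{prop}
\begin{proof}
\textbf{Step 1, choosing the matrix.} We obtain (ii) by a known device; see \cite[Section 2]{BBR}. Suppose that $H$ has rank $1$ and its cycle is negative. Split every line of $H$ in two, and every cell of $H$ into two cells along its diagonal. This replaces $H$ by its end, which has the same rank and spectral radius, and it does not enlarge the class.

It does not shrink the class either. Given a gridded permutation, draw in each cell of $H$ a continuous strictly monotone curve from corner to corner through the points. Composing these homeomorphisms around the cycle gives a decreasing map, which has an interior fixed point. Transporting it through $H$ gives a cut in each line, such that the two cuts of each cell meet on its curve. If they meet at a point of the permutation, we move that point slightly along the curve.

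Having arranged (ii), we delete components for as long as this is possible without changing the class or violating (i). We call the result $M'$, and it remains to prove (iii).

\textbf{Step 2, frames and probes.} Let $B$ be the number of lines. Take a gridded permutation whose non-dominant components are empty. For every line, with cells $e_1,\dots,e_d$ say, attach $2B+2$ copies of $e_1\cdots e_d$ to each end of its word. We call these copies \emph{layers}, and we call the result \emph{framed}. By Lemma~\ref{lem:sizes}(i), the framed members form at least a constant proportion of $\Grid^\#_n(M')$ for large $n$. It therefore suffices to show that the permutation $\sigma$ underlying a framed one has a bounded number of griddings.

Let $\Gamma$ be any gridding of $\sigma$. It has fewer than $B$ cuts. Hence there is a $j\leq B+1$ such that, in every oriented line of the original gridding, the union of the layers $2j-1$ and $2j$ is not divided by $\Gamma$. Call this union the \emph{probe} of the oriented line, and let $f$ send each oriented line to the line of $\Gamma$ containing its probe. The map $f$ is weakly increasing with respect to the positions of the probes.

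Adjacent probes share two points of a cell, so $f$ is a sign-preserving homomorphism from the doubled graph to the row-column graph. It is locally injective: two cells contribute to a probe four points which alternate in one coordinate and are separated in the other, and these are not monotone. By Lemma~\ref{lem:spectral}, $f$ maps each end of a dominant component onto a dominant component by a covering.

\begin{claim}\label{claim:ends}
Ends of different dominant components have different images under $f$.
\end{claim}
\begin{proof}
Suppose that ends $E_1$ of $H_1$ and $E_2$ of $H_2\neq H_1$ both cover $H'$, and fix an end $E'$ of $H'$. For a vertex $w$ of $E'$, list the probes of $E_1$ and $E_2$ in the corresponding line of $\Gamma$, in the direction of $w$. Let $P_i(w)$ be the first probe of $E_i$ in this list.

The cells of $\Gamma$ are monotone, so each edge of $E'$ matches the lists at its endpoints in an order-preserving way. Thus $P_i:E'\to E_i$ is a covering, and the order of $P_1(w)$ and $P_2(w)$ does not depend on $w$. Moreover $P_i$ is injective. This is clear if $H'$ is multiplicative. Otherwise $E_i$, having no negative cycle, has at least two probes in each list, and the first differs from the last. So $P_i$ is an isomorphism. Up to exchanging the indices, the lists have the form $1,2$ or $1,2,2,1$. In particular, no probe of $E_1$ or $E_2$ lies between $P_1(w)$ and $P_2(w)$.

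Let $S(w)$ be the interval of original lines from the line of $P_1(w)$ to the line of $P_2(w)$. Its interior lines belong to neither $H_1$ nor $H_2$, and the interiors are disjoint for different $w$. If $H_i$ is not multiplicative, then both probes of each of its lines belong to $E_i$. In that case $S(w)$ leaves the line of $P_i(w)$ on the side where this probe lies. This cannot hold for both components, as we see from the leftmost probe in their columns. We may thus assume that $H_2$ is multiplicative. Each line of $H_2$ lies in exactly one interval $S(w)$. Each line of $H_1$ lies in one such interval, or in two which extend in opposite directions.

Consider a cell $e$ in an interior line of $S(w)$, and a point of $e$. In $\Gamma$ this point lies in the cell given by some edge $ww'$ of $E'$, between the points of that cell in $P_1(w)$ and in $P_2(w)$. By monotonicity, the other line of $e$ belongs to $S(w')$. It is an interior line, since $e$ is not a cell of $H_1$ or $H_2$. Hence all of $e$ lies in this cell of $\Gamma$, and the two cells have the same sign. Two such cells $e$ in one cell of $\Gamma$ cannot share a line, as their layers would alternate.

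It follows that for each edge $ww'$ the non-zero cells of $S(w)\times S(w')$ form a diagonal chain from a cell of $H_1$ to a cell of $H_2$. They have a common sign, which agrees with the direction of the chain, and the lines of the intervals $S(w)$ contain no other non-zero cells. In any gridded permutation we may therefore erase the cuts inside all the $S(w)$, absorbing each chain into its cell of $H_1$. So deleting $H_2$ does not change the class.

Nor does the deletion affect Definition~\ref{def:rec}, because $H_2$ is multiplicative and $\rk(H_1)\leq\rk(E_1)=\rk(H_2)$. This contradicts the choice of $M'$.
\end{proof}

\textbf{Step 3, locating the cuts.} By Claim~\ref{claim:ends}, $f$ induces a permutation of the dominant components. This permutation preserves the order of their leftmost columns, so it is the identity. Over a dominant component, $f$ is then two-to-one and weakly increasing, and hence $f(v,\pm1)=v$. Thus no cut of $\Gamma$ falls between the two probes of a dominant line. Every cut is confined to the boundedly many gaps in and next to the layers, which completes the proof.
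\end{proof}

As in \cite{MR}, we single out one gridding of each permutation by a first-order condition. Call a gridding \emph{canonical} if its sequence of cuts is lexicographically least. A cut can be named by the point following it, or by declaring that no point follows it. Validity and lexicographic comparison of griddings are then first-order conditions. Hence there is a first-order sentence $\Delta$ which holds exactly for the canonically gridded permutations. Also, for each first-order sentence $\Phi$ about gridded permutations, there is a first-order $\mathrm{TOTO}$ sentence $\Phi^\circ$ stating that the canonical gridding satisfies $\Phi$. For the matrix $M'$, and any $\mathrm{TOTO}$ sentence $\Psi$ in either logic, we obtain
\begin{equation}\label{eq:transfer}
\begin{gathered}
\Pr(\bs^\#_n\models\Delta)\geq c,\qquad
\Pr(\bs_n\models\Psi)=\Pr(\bs^\#_n\models\Psi\mid\bs^\#_n\models\Delta),\\
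\Pr(\bs_n\models\Phi^\circ)=\Pr(\bs^\#_n\models\Phi\mid\bs^\#_n\models\Delta).
\end{gathered}
\end{equation}

\section{The recurrent case}
In this section we prove the following result.

\begin{prop}\label{prop:rec}
Let $H$ be connected and multiplicative with $\rk(H)\leq2$, and fix a logic and a quantifier depth. There is an $\ell$ such that the distribution of $[\bs^\#_n]$ converges along each residue class modulo $\ell$. For first-order logic it converges along all $n$.
\end{prop}

\subsection{A random walk on the row-column graph}
Orient the lines according to an end of $H$, and let $\lambda$ and $p_v$ be as in Lemma~\ref{lem:count}. At each vertex $v$ place an infinite word, its \emph{stack}, whose letters are independent with distribution $p_v$. By \eqref{eq:p}, the stacks begin with the words of a given gridded permutation $\gamma$ with probability $\lambda^{-2|\gamma|}$.

As in \cite{DF}, the stacks drive a random walk. It starts at a fixed vertex $v_0$, and at each step it removes the first letter of the current stack and crosses that edge. A time is \emph{balanced} if the walk is at $v_0$ and has crossed each edge equally often in both directions. (Balanced tours were first related to grid classes in \cite{Bev}.) The letters removed up to a balanced time form a gridded permutation, and those which can arise in this way are called \emph{walkable}.

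\begin{lem}\label{lem:walk}
Almost surely there are infinitely many balanced times. Moreover, there is a non-empty $\omega$ such that $\gamma\boxplus\omega$ is walkable for every gridded permutation $\gamma$.
\end{lem}
\begin{proof}
The net numbers of crossings during an excursion from $v_0$ form an element of the cycle lattice of $H$, which has rank at most $2$. These elements are independent and identically distributed, and they have exponential tails. They are symmetric, since every closed walk of length $j$ has probability $\lambda^{-j}$. Theorem~\ref{thm:CF} gives the first assertion.

Let $\omega$ be walkable with all its words non-empty. Its last letters at the vertices other than $v_0$ are last exits of a walk, so they form a tree directed towards $v_0$. We use the argument of \cite{AEB}. Run the walk on the finite stacks $\gamma\boxplus\omega$ until it cannot move. Each vertex has as many letters as there are letters pointing to it, so the walk stops at $v_0$, with that stack exhausted. For the same reason, if the stack of $v$ is exhausted, then every letter pointing to $v$ has been used. So the stacks of the children of $v$ in the tree are exhausted too. Hence all letters are used.
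\end{proof}

\begin{lem}\label{lem:code}
Let $\gamma_1,\dots,\gamma_j$ be distinct walkable gridded permutations of the same length $k>0$. There is a set $\Xi$ of gridded permutations with
\[\sum_{\xi\in\Xi}\sum_{i=1}^j\lambda^{-2|\xi\boxplus\gamma_i|}=1\]
such that each gridded permutation begins with $\xi\boxplus\gamma_i$ for at most one pair $(\xi,i)$.
\end{lem}
\begin{proof}
We perform trials, the first starting at time $0$. A trial runs the walk for $2k$ steps, and it succeeds if the letters removed form one of the $\gamma_i$. If it fails, the next trial starts as soon as the time is balanced. Trials succeed independently with probability $j\lambda^{-2k}$, so almost surely one does.

Let $\Xi$ be the set of possible values of the part removed before the first successful trial. The procedure reads only the letters it removes. Its outcome is therefore $(\xi,i)$ if and only if the stacks begin with $\xi\boxplus\gamma_i$, and both assertions follow.
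\end{proof}

\subsection{Convergence of types}
\begin{proof}[Proof of Proposition~\ref{prop:rec}]
Let $S$ be the monoid of types, and let $\gamma$ have its type in the minimal ideal. Some power $\eta$ of $\gamma\boxplus\omega$ has idempotent type $\iota$, which is again in the minimal ideal. Put $\ell=|\eta|$, and consider the non-empty subsets
\[G_k=\{\iota[\mu]\iota:|\mu|=k\}\]
of the group $\iota S\iota$. Inserting $\eta$ shows that $G_k\subseteq G_{k+\ell}$ and $G_jG_k\subseteq G_{j+k+\ell}$. So for large $k\equiv r\pmod\ell$ the set $G_k$ equals a fixed set $N_r$, and $N_rN_{r'}\subseteq N_{r+r'}$. In particular $N=N_0$ is a subgroup. Since $NN_r\subseteq N_r$ and $N_rN_{-r}\subseteq N$, each $N_r$ is a single right coset of $N$.

For $h\in N$ choose $\gamma_h=\eta\boxplus\mu_h\boxplus\eta$ of type $h$, all of the same length. These are walkable, and Lemma~\ref{lem:code} gives a family of prefixes $\alpha=\xi\boxplus\gamma_h$. After reversing all orientations, Lemmas~\ref{lem:walk} and \ref{lem:code} likewise give a family of suffixes $\beta=\omega'\boxplus\eta\boxplus\xi'$, where $\omega'$ is fixed.

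The events that $\bs^\#_n=\alpha\boxplus\mu\boxplus\beta$ for some $\mu$ are disjoint for different pairs $(\alpha,\beta)$. By Lemma~\ref{lem:count}, their probabilities converge to $\lambda^{-2|\alpha|-2|\beta|}$, and these limits sum to $1$. Conditionally on $\xi$, $\mu$ and $\beta$, the element $h$ is uniform in $N$, and
\[[\bs^\#_n]=[\xi]\cdot h\cdot\iota[\mu\boxplus\omega']\iota\cdot[\xi'].\]
For fixed $\xi,\beta$ and large $n$, the factor between $[\xi]$ and $[\xi']$ is thus uniform in $N_r$, where $r\equiv|\mu|+|\omega'|$ is determined by $n\bmod\ell$. Summing over $\xi$ and $\beta$ proves the first assertion. For first-order logic every $N_r$ equals $\{\iota\}$, so the limit does not depend on the residue.
\end{proof}

\section{The transient case}
Throughout this section $H$ is connected and $E$ is an end of $H$ of rank $r\geq3$. Our goal is the following result.

\begin{prop}\label{prop:trans}
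For every $\varepsilon>0$ and every sufficiently large $K$ there is a first-order sentence $\Phi_K$, false on all gridded permutations with fewer than $K$ points, with the following property. For large $n$, the probability $\Pr(\bs^\#_n\models\Phi_K)$ is at least $1-\varepsilon$ if $\log^*n\equiv29$ or $30$, and at most $\varepsilon$ if $\log^*n\equiv79$ or $80$, modulo $100$.
\end{prop}

\subsection{Construction}\label{sec:construction}
Fix a vertex $o$ and a spanning tree of $E$, and let $e_1,\dots,e_r$ be the edges outside the tree. Let $C_i$ be a closed walk from $o$ which uses $e_i$ once and otherwise stays in the tree. Let $C_{-i}$ be its reversal.

To \emph{cross} an edge of $E$ from $u$ to $v$ is to replace a point of the line $u$ by the first point of the corresponding cell at or after it, in the direction of $u$. The new point lies in the line $v$. Crossing the edges of $C_i$ in turn gives a first-order definable partial map $g_i$ on the points of $o$. In the definitions below, all points lie in $o$ and are compared in the direction of $o$. A condition involving an undefined value is false.

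Fix a deterministic one-tape Turing machine with the following behaviour. Started on $s\geq3$ blank cells with marked ends, it stays within these cells, and after polynomially many steps it halts in a state recording $\log^*s\bmod100$. Write its configurations as words of length $s$ over $\{1,\dots,q\}$. Their concatenation is the \emph{run of width $s$}, and we may assume that it has at least two configurations.

Let $h\in\{g_1,g_{-1}\}$ and let $g=g_j$ with $|j|\geq2$. We think of $h$ as a short step and of $g$ as a long one. A point $y$ is \emph{high} if $h(g(y))>g(h(y))$. It is a \emph{mark} if $h(y)>y$, all points of $[y,h(y)]$ are high, and the predecessor of $y$ is not high. The \emph{letter} of a mark $y$ is the largest $i\leq q$ for which all points of $[y,h^i(y)]$ are high.

\begin{definition}
A \emph{$(g,h)$-tableau of width $s$} is a sequence $m_0<\dots<m_N$ of consecutive marks such that
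\begin{enumerate}
\item[(T1)] $m_{i+1}\leq h^{q+4}(m_i)$ for $i<N$;
\item[(T2)] $m_{i+s}$ is the last mark at or before $h(g(m_i))$, for $i\leq N-s$; and
\item[(T3)] the letters of the marks spell the run of width $s$.
\end{enumerate}
\end{definition}

It is a first-order property of $m_0$ and $m_N$ that they bound a tableau of some width. Indeed, (T2) says that a definable map commutes with the successor function on marks until it reaches $m_N$. Using this map, (T3) is checked by the usual local conditions on consecutive configurations. The recorded residue is also definable.

A point $x$ is an \emph{anchor} if $g_1(x)>x$, a neighbour $x'$ of $x$ in $o$ satisfies $g_1(x')\leq x'$, and $x$ is not among the first or last $K$ points of $o$. Given an anchor $x$, choose $g=g_j$ with $|j|\geq2$ so that $g(x)$ is greatest. Among all $(g,g_1)$- and $(g,g_{-1})$-tableaux starting at or after $x$, take one which starts first. Ties are broken by fixed rules. The residue recorded by this tableau is the \emph{label} of $x$.

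Let $I_a=\{a-3,\dots,a+3\}\subseteq\mathbb Z/100\mathbb Z$. The sentence $\Phi_K$ states:
\begin{quote}
there are anchors $x<y<z$ such that $x$ and $z$ have labels in $I_0$, the label of $y$ is in $I_{20}$, and no anchor between $x$ and $z$ has its label in $I_{40}$.
\end{quote}

\subsection{Approximation by Brownian bridges}
By Lemma~\ref{lem:count} we may condition on cell sizes $n_e$ for which $n_e/n$ converges to a positive limit. For each line $v$ of $H$ and each cell $e$ of $v$, choose $n_e$ independent uniform coordinates in $[0,n]$. Their order gives a uniformly random word for $v$, so this generates $\bs^\#_n$ with the given cell sizes. In the oriented line $(v,-1)$ we replace each coordinate $y$ by $n-y$. We identify points with their coordinates.

A \emph{flag} $a$ is a vertex of $E$ together with an incident edge, lying over a cell $e$, say. Let $N_a(y)$ count the points of $e$ with coordinate at most $y$ in this oriented line, and set $Z_a(y)=(n/n_e)N_a(y)-y$. Suppose that crossing an edge from the flag $a$ to the flag $b$ takes $y$ to $y'$. Then $N_b(y')-N_a(y)\in\{0,1\}$, so
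\begin{equation}\label{eq:step}
y'+Z_b(y')=y+Z_a(y)+O(1).
\end{equation}

Apply Theorem~\ref{thm:MZ} independently to each pair $(v,e)$. Write the bridge, rescaled to $[0,n]$, as $W(y)-yW(n)/n$ for a standard Brownian motion $W$. For a flag $a$ over $(v,e)$, let $W_a(y)$ be $W(y)$ or $W(n)-W(n-y)$, according to its orientation. Then $Z_a$ is approximated by
\[B_a(y)=\sqrt{n/n_e}\,\bigl(W_a(y)-yW_a(n)/n\bigr).\]
We use two properties of these processes.
\begin{enumerate}
\item[(B1)] On either half of $[0,n]$, the increments of the $W_a$ are those of independent Brownian motions.
\item[(B2)] For fixed $\theta<1/2$, the joint law of the $B_a$ on $[0,\theta n]$ has bounded density with respect to that of independent Brownian motions with variance parameters $n/n_e$. The same holds for the processes $B_a(n-y)$.
\end{enumerate}
If the $k$-th step of $C_i$ goes from the flag $a_k$ to the flag $b_k$, define $X_i=\sum_k(B_{a_k}-B_{b_k})$. Then $X_{-i}=-X_i$. The vector $X=(X_1,\dots,X_r)$ is a linear image of the $B_a$ of full rank, since the flags of $e_i$ occur only in its $i$-th coordinate.

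The \emph{depth} of $y$ is $\delta(y)=\min(y,n-y)$, and its \emph{level} is $\log^*\delta(y)$. A \emph{scale} is a power of two $t\leq n/2$. For a scale $t$ we write
\[Y_t=\{y:t/4\leq\delta(y)\leq4t\},\qquad\Lambda=\log\log t,\qquad R=\Lambda^{C_0}.\]
Here $C_0$ is a sufficiently large constant, and $\eta>0$ below is a sufficiently small one. Both depend only on $H$ and the machine.

\begin{lem}\label{lem:regular}
For every $\varepsilon>0$ and all sufficiently large $t_0$, the following statements hold simultaneously for all scales $t\geq t_0$ with probability at least $1-\varepsilon$, provided that $n$ is large.
\begin{enumerate}
\item[(R1)] For all flags $a$ and all $y,y'\in Y_t$ we have $|W_a(n)|\leq\Lambda\sqrt n$, $|B_a(y)|\leq\Lambda\sqrt t$,
\[|Z_a(y)-B_a(y)|\leq\log^2t,\qquad|B_a(y)-B_a(y')|\leq(1+|y-y'|^{1/2})\log t.\]
\item[(R2)] For all $y\in Y_t$ we have $\max_i|X_i(y)|\geq\sqrt t/\log^3t$.
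\item[(R3)] On each interval $J\subseteq Y_t$ with $|J|\geq t/\log^7t$, the oscillation of every $X_i$ is at most $\Lambda^2|J|^{1/2}$, and that of $X_1$ is at least $\Lambda^{-2}|J|^{1/2}$.
\item[(R4)] Let $(T,2^T]\subseteq[t_0,n/2]$ be the set of depths of one level. In each half of $[0,n]$ there are $y,y'$ with depths in $[2T,2^{T-1}]$ such that $X_1(y)\geq\sqrt{\delta(y)}$ and $X_1(y')\leq-\sqrt{\delta(y')}$.
\item[(R5)] Let $d\in[t^{0.49},t^{0.51}]$ be an integer, let $\Theta$ be a set of at most $C_0$ integers in $[-t^{0.51},t^{0.51}]$, let $\theta^*\in\Theta$, and let $a^*$ be a flag. Let $\varphi$ be an $(R/d)$-Lipschitz function with $\varphi(0)=0$. Then every interval of length $t^{0.6}$ in $Y_t$ contains a $z$ such that, for all $|y|\leq Rd$,
\begin{align*}
|B_{a^*}(z+\theta^*+y)-B_{a^*}(z+\theta^*)-\sqrt d\,\varphi(y)|&\leq\eta\sqrt d,\\
|B_a(z+\theta+y)-B_a(z+\theta)|&\leq\eta\sqrt d\qquad(a\neq a^*,\ \theta\in\Theta).
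\end{align*}
\end{enumerate}
\end{lem}
\begin{proof}
Any power of $\log t$ times $e^{-c\Lambda^2}$ is summable over the scales. Thus (R1) follows from Theorem~\ref{thm:MZ} and Gaussian tail bounds. For its last inequality we take a union bound over the unit intervals of $Y_t$ and the pairs of their endpoints.

\textbf{Proof of (R2).} For $\delta(y)\leq n/4$ we use (B2) and Theorem~\ref{thm:DE}. For the remaining $y$, note that $n^{-1/2}X(n\,\cdot)$ converges in law to a continuous process. It suffices to show that this process almost surely has no zero in $[1/4,3/4]$. Away from $1/2$ this follows again from (B2) and Theorem~\ref{thm:DE}. At $1/2$ we need only that the Gaussian vector is not identically zero, which is clear if $H$ is multiplicative.

Suppose that $H$ is not multiplicative. To an edge of $E$ with column flag $a$ and row flag $b$, assign the value $B_a(n/2)-B_b(n/2)$. The two edges over a cell have opposite values, and different cells give independent non-degenerate values. If $X(n/2)$ vanished identically, every such antisymmetric edge function would have sum zero around all cycles. It would then be the gradient of a function on $V(E)$, which can be taken antisymmetric. Comparing dimensions gives $|E(H)|\leq|V(H)|$, contradicting $r\geq3$.

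\textbf{Proof of (R3).} Subdivide each half of $[0,n]$ dyadically. Every $J$ contains a dyadic interval $J'$ with $|J'|\geq|J|/8$, and is covered by a bounded number of dyadic intervals of that length. The number of dyadic intervals involved at scale $t$ is at most a power of $\log t$. The upper bound now follows from Gaussian tails.

For the lower bound, divide $J'$ into $\lfloor\Lambda^4\rfloor$ equal pieces. On each piece take the second difference of $X_1$ at the endpoints and the midpoint. The linear terms cancel, so by (B1) these are independent Gaussians with standard deviation at least $c\Lambda^{-2}|J'|^{1/2}$. If the lower bound fails, all of them have absolute value at most $6\Lambda^{-2}|J'|^{1/2}$. This has probability at most $e^{-c\Lambda^4}$.

\textbf{Proof of (R4).} By (B2) we may assume that $X_1$ is a Brownian motion. At least $c\log T$ of the times $y_j=T^{2^j}$ lie in $[2T,2^{T-1}]$. The increments $X_1(y_j)-X_1(y_{j-1})$ are independent. Each is above $2\sqrt{y_j}$ with probability at least $c$, and below $-2\sqrt{y_j}$ with probability at least $c$. Also $\Pr(|X_1(y_{j-1})|>\sqrt{y_j})\leq2e^{-cy_{j-1}}$. So (R4) fails at this level with probability $O(T^{-c})$, which is summable over the levels.

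\textbf{Proof of (R5).} By (R1), the linear term of $B_a$ changes by $o(\sqrt d)$ over a distance $Rd$, so we may ignore it. After replacing $\eta$ by $\eta/3$, we may also take $\varphi$ from a net of size $\exp(\Lambda^{O(1)})$. Rounding the endpoints of the interval leaves $t^{O(1)}$ choices of all the data.

Fix one choice. The interval contains at least $t^{0.04}$ candidates $z$ in one half of $[0,n]$, at distance at least $t^{0.55}$ from each other and from $n/2$. The requirement at $z$ involves only increments within distance $t^{0.53}$ of $z$. By (B1), different candidates and different flags are independent.

A Brownian motion stays within $c\eta\sqrt d$ of its starting point for time $O(Rd)$ with probability at least $e^{-O(R)}$. For $a\neq a^*$, we apply this to each connected part of the union of the intervals $z+\theta+[-Rd,Rd]$. For $a^*$, the Cameron--Martin formula costs a further factor $e^{-O(R^3)}$, since $\int_{-Rd}^{Rd}(\sqrt d\,\varphi')^2\leq2R^3$. Each candidate thus succeeds with probability at least $\exp(-\Lambda^{O(1)})=t^{-o(1)}$. All of them fail with probability at most $\exp(-t^{0.03})$, and a union bound completes the proof.
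\end{proof}

\subsection{Finding tableaux near an anchor}
From now on we assume (R1)--(R5), with $t_0$ sufficiently large. Across an interval containing no point of a cell, the corresponding $Z_a$ decreases by the length of the interval. By (R1), such intervals in $Y_t$ have length $O(\log^2t)$.

Since $y+Z_b(y)$ is non-decreasing, \eqref{eq:step} and (R1) show that a crossing which starts at depth between $t/3$ and $7t/2$ moves a point by $O(\Lambda\sqrt t)$. Sum \eqref{eq:step} along $C_i$ and use (R1) again. For every point $y$ of $o$ with $t/2\leq\delta(y)\leq3t$, we find that $g_i(y)$ is defined and
\begin{equation}\label{eq:disp}
g_i(y)=y+X_i(y)+O(t^{0.3}).
\end{equation}

\begin{lem}\label{lem:tableau}
Let $g=g_j$ with $|j|\geq2$, let $h=g_i$ with $|i|=1$, and let $2t/3\leq\delta(y_0)\leq5t/2$. Put $u=X_i(y_0)$ and $d=\lfloor X_j(y_0)\rfloor$. If $d\geq t^{0.49}$ and $\Lambda^7\leq d/u\leq\Lambda^{14}$, then some $(g,h)$-tableau starts within distance $2t^{0.6}$ of $y_0$.
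\end{lem}
\begin{proof}
Let $s=\lfloor d/((q+2)u)\rfloor$ and $b=d/s$, so that $(q+2)u\leq b\leq(q+3)u$. Let $l_0\cdots l_N$ be the run of width $s$, and note that $N\leq\Lambda^{O(1)}$. We represent the letter $l_k$ by the interval
\[L_k=[kb,\ kb+(l_k+\tfrac12)u].\]
Choose a $(10/u)$-Lipschitz function $F$ which equals $1$ on these intervals and $-1$ elsewhere, except within $u/10$ of their endpoints. Define
\[\varphi(y)=-y/d+\sum_{k\geq1}\bigl(1+F(y-kd)\bigr).\]
Then $\varphi(0)=0$ and $\varphi(y+d)-\varphi(y)=F(y)$. At most $N+2$ terms of the sum are non-zero at any point, so $\varphi$ is $(R/d)$-Lipschitz if $C_0$ is large.

Next we refine \eqref{eq:disp}. Consider the walk defining $g$ or $h$, with steps from $a_k$ to $b_k$. Let $\theta_k$ be the integer part of $\sum_{k'\leq k}(B_{a_{k'}}(y_0)-B_{b_{k'}}(y_0))$. If $|y-y_0|\leq2t^{0.6}$, then by \eqref{eq:step} and (R1) the position after $k$ crossings is $y+\theta_k+O(t^{0.31})$. In particular,
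\begin{equation}\label{eq:rough}
g(y)=y+d+O(t^{0.31}),\qquad h(y)=y+u+O(t^{0.31}).
\end{equation}
Substituting these positions into \eqref{eq:step} and applying (R1) once more, we see that the displacement of $y$ equals
\begin{equation}\label{eq:fine}
\sum_k\bigl(B_{a_k}(y+\theta_{k-1})-B_{b_k}(y+\theta_k)\bigr)+O(t^{0.16}).
\end{equation}

Let $\Theta$ consist of the offsets $\theta_k$ of both walks. Let $a^*$ be the flag from which $h$ crosses $e_1$, and let $\theta^*$ be its offset. This flag occurs once in \eqref{eq:fine} for $h$, and not at all for $g$. Take $z\in[y_0,y_0+t^{0.6}]$ from (R5). There are then numbers $d'$ and $u'$ such that, for $|y-z|\leq Rd$,
\[g(y)=y+d'+O(\eta\sqrt d),\qquad h(y)=y+u'+\sqrt d\,\varphi(y-z)+O(\eta\sqrt d).\]
The implied constants depend only on $H$. Using \eqref{eq:rough} and the Lipschitz bound, we get
\[h(g(y))-g(h(y))=\sqrt d\,\bigl(F(y-z)+O(\eta)\bigr)\qquad\text{for }-b\leq y-z\leq(N+2)b.\]
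As $\eta$ is small, points in this range are high where $F(y-z)=1$, and are not high where $F(y-z)=-1$.

The gaps between points and the errors in \eqref{eq:rough} are $o(u)$. Hence each interval $z+L_k$ gives one maximal block of high points, whose endpoints are within $u/10+o(u)$ of its own. Every other block of high points in this range has length at most $u/5$, and so contains no mark. The marks in this range are therefore the first points $m_k$ of the long blocks. They satisfy $|m_k-z-kb|\leq u/10+o(u)$, and the letter of $m_k$ is $l_k$. This proves (T3).

Condition (T1) holds as $b\leq(q+3)u$. Finally, $h(g(m_k))$ lies within $u/10+o(u)$ of $z+(k+s)b+u$, which gives (T2).
\end{proof}

The next lemma is the heart of the argument. Near an anchor the step $h$ is short, while transience keeps the step $g$ long. This forces the nearest tableau to be wide.

\begin{lem}\label{lem:label}
Every anchor of depth at least $2t_0$ has a label, and this label differs from its level by at most $3$ modulo $100$.
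\end{lem}
\begin{proof}
Let $x$ be the anchor, and let $t$ be the scale with $t\leq\delta(x)<2t$. By \eqref{eq:disp} and the bound on the gaps, $X_1(x)=O(t^{0.3})$. Let $g=g_j$ be the map chosen at $x$, and put $D=X_j(x)$. By (R1), (R2) and \eqref{eq:disp},
\[\sqrt t/(2\log^3t)\leq D\leq C\Lambda\sqrt t.\]
Let $J=[x,x+D^2/\Lambda^{20}]$. Its length is $o(t)$ and at least $3t/\log^7t$. By (R3), throughout $J$ we have
\begin{equation}\label{eq:onJ}
|X_1|\leq2D/\Lambda^8,\qquad|X_j-D|\leq D/\Lambda^8.
\end{equation}
Also by (R3), the middle third of $J$ contains a $y_0$ with $|X_1(y_0)|\geq D/\Lambda^{13}$. Lemma~\ref{lem:tableau} applies at $y_0$, with $h=g_1$ or $h=g_{-1}$. So $x$ has a label, and the tableau defining it starts in the first three quarters of $J$.

Let this be a $(g,h)$-tableau $m_0<m_1<\cdots$ of width $s$. By \eqref{eq:disp} and \eqref{eq:onJ}, we have $m_0+D/2\leq h(g(m_0))\leq m_0+2D$. By (T2), it follows that
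\[m_s\leq m_0+2D\qquad\text{and}\qquad m_{s+1}>m_0+D/2.\]
By (R1), the interval $[m_0,m_0+2D]$ contains $O(\Lambda\sqrt t)$ points, so $s\leq t$. On the other hand, (T1) and \eqref{eq:onJ} give $m_{k+1}-m_k\leq3(q+4)D/\Lambda^8$ for $k\leq s$. Therefore $s+1\geq\Lambda^8/(6(q+4))$, and in particular $s\geq\Lambda$.

Thus $\log\log t\leq s\leq t$, and $\log^*s$ differs from $\log^*\delta(x)$ by at most $3$.
\end{proof}

\subsection{Reading off the length}
\begin{proof}[Proof of Proposition~\ref{prop:trans}]
Apply Lemma~\ref{lem:regular} with $\varepsilon/2$. The expected number of points of $o$ of depth below $2t_0$ is at most $4t_0$. So if $K$ is large, then with probability at least $1-\varepsilon$ the statements (R1)--(R5) hold and Lemma~\ref{lem:label} applies to every anchor.

Along $o$, the level increases to $L=\log^*(n/2)$ and then decreases. By (R4) and \eqref{eq:disp}, the displacement of $g_1$ changes sign, in each half, at every level below $L$ whose depths are at least $t_0$. Each such sign change gives an anchor, unless it lies among the first or last $K$ points.

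\textbf{Case 1, $\log^*n\equiv29$ or $30$.} Write $L=100k+a$ with $28\leq a\leq30$. For large $n$ we can take anchors $x$ and $z$ of level $100k$ in the first and second half respectively, and an anchor $y$ of level $100k+20$. All levels between $x$ and $z$ lie in $[100k,100k+30]$, so no label there is in $I_{40}$. Hence $\Phi_K$ holds.

\textbf{Case 2, $\log^*n\equiv79$ or $80$.} Write $L=100k+a$ with $78\leq a\leq80$, and suppose that $x<y<z$ witness $\Phi_K$. Modulo $100$, the levels of $x$ and $z$ lie in $[-6,6]$ and the level of $y$ lies in $[14,26]$.

If $x$ and $z$ lie in different halves, their levels are at most $100k+6$, and the level $100k+40$ lies between them. If they lie in the same half, the level is monotone from $x$ to $z$. A whole level congruent to $40$ then lies between $y$ and the deeper of $x$ and $z$. In either case some anchor between $x$ and $z$ has its label in $I_{40}$, a contradiction.
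\end{proof}

\section{Proof of main results}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:reduce} we may assume that $M=M'$, so that \eqref{eq:transfer} holds.

Suppose first that $M$ is recurrent. Then there is a large component, and all large components are multiplicative. Fix a logic and a quantifier depth. Let $\ell$ be a common multiple of the moduli given by Proposition~\ref{prop:rec} for the large components, with $\ell=1$ for first-order logic. By Lemma~\ref{lem:sizes}(ii) and (iv), the joint distribution of the types of the components converges along each residue class modulo $\ell$. Hence so does the distribution of $[\bs^\#_n]$. Applying this to $\Delta$ and $\Delta\wedge\Psi$ in \eqref{eq:transfer} proves the first two parts.

Now suppose that $M$ is not recurrent. By \eqref{eq:transfer}, it suffices to prove the third part for $\bs^\#_n$ with $\varepsilon$ replaced by $c\varepsilon$, and then pass from the resulting sentence $\Phi$ to $\Phi^\circ$. Note that $\log^*k\in\{\log^*n-1,\log^*n\}$ whenever $\log n\leq k\leq n$.

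If some dominant component has rank $2$ and a negative cycle, then its end has rank $3$. By Lemma~\ref{lem:sizes}(ii), it has at least $\log n$ points with probability tending to $1$. The sentence of Proposition~\ref{prop:trans}, restricted to this component, is as required.

Otherwise all dominant components, and hence all their ends, have rank at least $3$. Choose $K$ large. By Lemma~\ref{lem:sizes}(ii) and (iii), with probability as close to $1$ as we wish, each dominant component has either fewer than $K$ or at least $n/m$ points, and the latter holds for at least one of them. The disjunction of the sentences $\Phi_K$ over the dominant components is then as required.
\end{proof}

\subsection{The threshold $9/2$}
\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
If $M$ is not recurrent, it has a dominant component $H$ of rank at least $2$. Such a component contains a subgraph of minimum degree at least $2$ with a vertex of degree at least $3$. Following non-backtracking walks from this vertex gives a locally injective homomorphism into $H$ from the tree consisting of three paths of length $k$ with a common endpoint. On this tree, the vector with value $2^{-i/2}$ at distance $i$ from the centre has Rayleigh quotient tending to $3/\sqrt2$ as $k\to\infty$. By Lemma~\ref{lem:spectral}, the growth rate $\lambda(H)^2$ is at least $9/2$.

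Conversely, join two vertices by three internally disjoint paths of length $2k$. This graph is bipartite and has rank $2$. It is therefore the row-column graph of a matrix with exactly one entry $-1$, and this matrix is not recurrent. Give the $i$-th vertex of each path the weight $2^{-i/2}+2^{-(2k-i)/2}$, for $0\leq i\leq2k$. The adjacency matrix multiplies each weight by at most $3/\sqrt2+o(1)$, so the growth rates tend to $9/2$.
\end{proof}

\section*{Statement of AI use}
The proofs and the text of this paper were produced by an AI system. No step relies on computer calculation.

\end{document}
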